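# A short proof of the golden-ratio bound for online packet scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselý, Chrobak, Jeż and Sgall proved that their algorithm PlanM for online packet scheduling with deadlines is $\phi$-competitive, which is optimal. We give a short, self-contained proof of the same theorem for the same algorithm. The potential is an integral of matroid ranks, and a single calculation covers every kind of transmission step.

## 1. Introduction

Packets arrive at integer times. Packet $j$ has a weight $w_j\ge 0$ and an integer deadline $d_j$. It can be sent in any slot from its arrival up to and including $d_j$, and each slot carries at most one packet. An online algorithm decides what to send without knowing future arrivals. For a finite instance, let ALG be the total weight it sends and let OPT be the offline optimum. Put $\phi=(1+\sqrt5)/2$, so that
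$$\phi-\frac1\phi=\frac1\phi+\frac1{\phi^2}=1 .$$

**Previous results.** The problem was introduced by Hajek [6] and by Kesselman et al. [7], who showed that the greedy algorithm is 2-competitive. No deterministic algorithm has ratio below $\phi$ [1, 2, 6]. The upper bound was improved to 1.939 [3], 1.854 [8] and 1.828 [4]. Veselý, Chrobak, Jeż and Sgall [10] then closed the gap.

**Theorem.** *On every instance, the deterministic online algorithm PlanM satisfies* $\mathrm{OPT}\le\phi\cdot\mathrm{ALG}$.

To our knowledge, the proof in [10], which is outlined in [9], is the only previous proof of the ratio $\phi$ for general instances. Recent work [5] still cites it for that case.

That proof first determines how the optimal plan changes after each event. It then maintains an explicit "backup plan" and verifies its feasibility through arrivals and through three kinds of transmission step. The hardest kind is split further into initial, middle and terminal groups of segments.

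**What is new.** Our contribution is a simpler proof. It rests on three changes.

1. We maintain no backup plan. The potential is given by a formula and is evaluated one weight level at a time. Arrivals become trivial, and one matroid exchange replaces the feasibility arguments for the backup plan.
2. We rename packets after each step, so that PlanM's shift of deadlines becomes a sequence of weight decreases. We never need to identify the next optimal plan.
3. One telescoping inequality (Lemma 4) replaces the decomposition into groups.

The proof also allows ties to be broken arbitrarily.

**What is borrowed.** The algorithm and several ideas in the analysis come from [10]:

- the monotonicity of the floors defined below;
- charging the algorithm for weight increases;
- paying the adversary in instalments (our marked packets correspond to its "adversary stash");
- a potential worth $1/\phi$ times a plan that avoids those packets;
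- the use of the latest marked packet in an exchange.

We use no result of [10]. The only outside fact we need is the standard one that schedulable sets of unit jobs are the independent sets of a matroid.

## 2. Plans and the algorithm

For a set $Y$ of packets, $Y[\le\sigma]$ and $Y[>\sigma]$ denote its members with deadline at most $\sigma$ and greater than $\sigma$, respectively.

Call $Y$ *$t$-feasible* if its members can be sent by their deadlines in distinct slots $\ge t$. Equivalently,
$$|Y[\le\sigma]|\le\sigma-t+1\qquad\text{for all }\sigma\ge t-1. \tag{1}$$
The $t$-feasible sets form a matroid, whose rank function we write as $\operatorname{rk}_t$. A $t$-feasible set *fills* $[t,\sigma]$ if it has $\sigma-t+1$ members, all with deadline at most $\sigma$.

Let $U$ be the set of pending packets at time $t$, after that time's arrivals. Let $T$ be the maximum of $t$ and all deadlines seen so far. (A fixed horizon, as in [10], works equally well.) We pad $U$ with dummy packets of weight 0, at least $T-t+2$ of which have deadline $T$. Sending a dummy means idling.

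The *plan* $P$ is a maximum-weight subset of $U$ that fills $[t,T]$. A slot $\sigma$ is *tight* if $P[\le\sigma]$ fills $[t,\sigma]$. In particular, $t-1$ and $T$ are tight. The intervals $(b,b']$ between consecutive tight slots are the *segments*, and a packet *lies in* the segment that contains its deadline.

For $\tau\in[t,T]$, let $\overline\tau$ be the first tight slot $\ge\tau$, and define the *floor*
$$m(\tau)=\min\{w_j: j\in P[\le\overline\tau]\}.$$
The floor is constant on segments and nonincreasing in $\tau$. Let $\ell$ be a lightest plan packet in the first segment, so that $w_\ell=m(t)$.

The following facts are immediate from (1) and the optimality of $P$.

- **(P1)** If $u\in U\setminus P$ and $j\in P[\le\overline{d_u}]$, then $P-j+u$ is $t$-feasible. Hence $w_u\le m(d_u)\le w_\ell$.
- **(P2)** If $j\in P$ lies in the first segment, then $P-j$ is $(t+1)$-feasible.
- **(P3)** If $b$ is tight, then $P[>b]$ is $(b+1)$-feasible.

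**Lemma 1.** *Let $t\le\sigma\le T$. If $Z\subseteq U$ fills $[t,\sigma]$ and all its weights are at least $\theta$, then $m(\sigma)\ge\theta$.*

*Proof.* Let $b\ge t-1$ be the last tight slot such that all weights in $P[\le b]$ are at least $\theta$. It suffices to show $b\ge\sigma$, so suppose that $b<\sigma$.

All floors after $b$ are below $\theta$, so (P1) gives $Z[>b]\subseteq P$. Also $|Z[>b]|\ge\sigma-b$ by (1). Thus $P[\le b]\cup Z[>b]$ is a subset of $P[\le\sigma]$ with at least $\sigma-t+1$ members. It must therefore equal $P[\le\sigma]$, and $\sigma$ is tight. This contradicts the choice of $b$. ∎

Each $j\in P$ has a *substitute*. If $j$ lies in the first segment, its substitute is $\ell$. If $j$ lies in a later segment $(b,b']$, its substitute is a heaviest packet of $(U\setminus P)[>b]$.

Let $s_j$ be the weight of the substitute. It is constant on segments. By (P1), it is nonincreasing in $d_j$ and satisfies $s_j\le m(d_j)\le w_j$. The *score* of $j$ is
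$$y_j=\frac{w_j}{\phi^2}+\frac{s_j}{\phi}=w_j-\frac{w_j-s_j}{\phi}.$$

**Algorithm PlanM** [10], at time $t$:

1. Send a packet $p\in P$ of maximum score. Let $\rho$ be its substitute, and put $\gamma=\overline{d_\rho}$.
2. Put $h_0=p$ and $\tau_0=\overline{d_p}$. For $i=1,2,\dots$, as long as $\tau_{i-1}<\gamma$, let $h_i$ be a heaviest plan packet with deadline in $(\tau_{i-1},\gamma]$, and put $\tau_i=\overline{d_{h_i}}$. This ends with $\tau_k=\gamma$ for some $k\ge0$. Write $\mu_i=m(\tau_i)$.
3. For $i=1,\dots,k$, give $h_i$ the deadline $\tau_{i-1}$ and the weight $\max(w_{h_i},\mu_{i-1})$. Raise the weight of $\rho$ to $\mu_k$.

The step is *ordinary* if $p$ lies in the first segment. In that case $k=0$, $\rho=\ell$, and line 3 changes nothing. Otherwise the step is a *leap*.

Later steps use the modified weights and deadlines. Deadlines only decrease, so the schedule is valid for the original instance.

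The *gain* of a step is the current weight of $p$ minus all weight increases made in line 3. Every increase is subtracted once and collected at most once. Hence the gains add up to at most ALG.

## 3. Another description of a step

Fix a step $t$. Throughout the step, the set $P$, its segments, and the numbers $m(\tau)$, $s_j$, $y_j$ refer to the moment before $p$ is sent. Let $s=w_\rho$ and $x_i=w_{h_i}$ at that moment.

Consider a plan packet $j$ in the segments from that of $p$ through that of $\rho$. We have $s_j\le s_p=s$, and $\rho$ is a candidate substitute for $j$. Therefore
$$s_j=s\ \text{ in these segments},\qquad s_j\ge s\ \text{ for all }j\in P[\le\gamma]. \tag{2}$$
The choices of $p$ and of the $h_i$, together with $y_\ell=w_\ell$, now give
$$x_0\ge\dots\ge x_k,\qquad x_i\ge\mu_i,\qquad y_p\ge w_\ell\ge\mu_0\ge\dots\ge\mu_k\ge s. \tag{3}$$

Define
$$v_i=\max(x_{i+1},\mu_i)\ \ (i<k),\qquad v_k=\mu_k,\qquad \delta_i=x_i-v_i\ge0,\qquad \Delta=\sum_{i=0}^k\delta_i .$$
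The gain of the step is
$$x_0-\sum_{i<k}(v_i-x_{i+1})-(\mu_k-s)=s+\Delta .$$

After the step, $h_0$ is gone, and for $i<k$ the packet $h_{i+1}$ has weight $v_i$ and deadline $\tau_i$. **Rename this packet $h_i$.** Up to this renaming, the step has exactly the same effect on $U$ as the following operations.

- **(a)** Extend the deadline of each $h_i$, $0\le i\le k$, to the end $\tau_i$ of its segment.
- **(b)** Delete $q:=h_k$.
- **(c)** Lower the weight of each $h_i$, $i<k$, by $\delta_i$.
- **(d)** In a leap, raise the weight of $\rho$ from $s$ to $\mu_k$.

We use this description from now on. In it, no packet changes segment. Expired packets are discarded at the end of the step.

Let $R=P-q$ in an ordinary step, and let $R=P-\ell-q+\rho$ in a leap.

**Lemma 2.** *For every tight $\sigma\ge t$, the set $R[\le\sigma]$ fills $[t+1,\sigma]$. For every $\tau\in[t+1,T]$, the floor of $\tau$ at time $t+1$ is at least $m(\tau)$.*

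*Proof.* In an ordinary step, $R$ is $(t+1)$-feasible by (P2). In a leap, $q$ and $\rho$ lie in the same segment, which is not the first. So $P-q+\rho$ is $t$-feasible by (P1) and has the same first segment as $P$. As in (P2), removing $\ell$ makes it $(t+1)$-feasible. In both cases $|R[\le\sigma]|=\sigma-t$ for every tight $\sigma\ge t$. Operation (a) preserves these properties.

After the step, every $j\in R$ weighs at least $m(d_j)$. So $R[\le\overline\tau]$ fills $[t+1,\overline\tau]$ with packets of weight at least $m(\tau)$. By Lemma 1 at time $t+1$, the new floor of $\overline\tau$, and hence that of $\tau$, is at least $m(\tau)$. ∎

## 4. Debts and the potential

Fix an optimal schedule. Suppose it sends packet $j$ in slot $\tau$. When $j$ arrives, we open a *debt* of amount $w_j$, due at time $\tau$, and *mark* $j$ as its security. We will pay every debt in full by its due time, possibly in instalments. The payments therefore add up to OPT.

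We maintain the following invariant.

> An open debt of remaining amount $D$, due at $\tau$, is either *secured* by a marked packet $j\in U$ with $w_j=D$ and $d_j\ge\tau$, or it is *unsecured* and $D\le m(\tau)$. Each marked packet secures exactly one debt.

By Lemma 2, an unsecured debt continues to satisfy the invariant as time passes.

To *redeem* a marked packet $j$ means to pay $\max(0,w_j-m(d_j))$ of its debt and unmark it. This preserves the invariant, because $m(d_j)\le m(\tau)$.

For a set $Y$ and a *level* $\theta\ge0$, write $Y_\theta=\{j\in Y:w_j>\theta\}$. Let $X$ be the set of unmarked packets in $U$. The potential at time $t$ is
$$\Psi=\frac1\phi\int_0^\infty \operatorname{rk}_t(X_\theta)\,d\theta .$$
The integral is the maximum weight of a $t$-feasible subset of $X$, but we only use it in this form.

The *cost* of an operation is the amount paid plus the decrease in $\Psi$.

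**Proposition 3.** *Each step can be carried out, maintaining the invariant and paying off any debt due at $t$, at a cost of at most $\phi(s+\Delta)$.*

*Proof of the Theorem.* The potential is zero at the start and after the last deadline, and arrivals cannot decrease it. So OPT, the total amount paid, is at most the total cost of all steps. By Proposition 3, this is at most $\phi$ times the total gain, and hence at most $\phi\cdot\mathrm{ALG}$. ∎

## 5. Proof of Proposition 3

Put $e_i=\max(0,\,y_{h_i}-\mu_i)$ for $0\le i\le k$.

First redeem every marked packet outside $P$. By (P1), this requires no payment. Then perform (a). Neither action decreases $\Psi$ or violates the invariant. From now on, all marked packets belong to $P$.

### 5.1 Advance the clock

Replace $\operatorname{rk}_t$ by $\operatorname{rk}_{t+1}$ in $\Psi$. At each level the rank drops by at most one. At levels $\theta\ge w_\ell$ it does not drop at all, since $U_\theta\subseteq P-\ell$ by (P1), and this set is $(t+1)$-feasible by (P2). So the cost is at most $w_\ell/\phi\le y_p/\phi$.

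From here on, "rank", "feasible" and "span" refer to time $t+1$. The following holds until operation (d).

> **(★)** If $j\in P$ is still present and $s_j\le\theta<w_j$, then adding $j$ to any subset of $U_\theta-j$ increases the rank by one.

Indeed, if $j$ lies in the first segment, then $\theta\ge w_\ell$ and all of $U_\theta$ is feasible. If $j$ lies in a later segment $(b,b']$, then $U_\theta[>b]\subseteq P[>b]$ by the definition of $s_j$. By (P3), these packets can all be sent in slots after $b$, and no other packet of $U_\theta$ can use those slots. This proves (★).

Consequently, unmarking a packet $j\in P$ whose weight has not changed in this step raises $\Psi$ by at least $(w_j-s_j)/\phi=w_j-y_j$. Hence
$$\text{redeeming } j \text{ costs at most } y_j-m(d_j). \tag{4}$$
This bound takes credit only for rank increases at levels $\theta\ge s_j$.

### 5.2 Pay the debt due now

Suppose a debt is due at $t$. If it is unsecured, it is at most $m(t)=w_\ell\le y_p$, and we pay it. If it is secured by $j$, we pay $w_j$ and unmark $j$, at a cost of at most $y_j\le y_p$.

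In either case the cost is at most $y_p$. All remaining debts are due after $t$, so no marked packet expires in this step.

### 5.3 Delete $q$

Among the marked packets with deadline at most $\gamma$, let $g$ have the latest deadline. In case of a tie, prefer one of the $h_i$. Let $a$ be the least index with $\tau_a\ge d_g$, and redeem $g$. If there is no such packet, put $a=0$ and redeem nothing.

Since each $h_i$ has deadline $\tau_i$, the packets $h_a,\dots,h_k$ are now all unmarked. Delete $q=h_k$. We claim that the redemption and the deletion together cost at most
$$e_a+\frac{x_k-s}{\phi}. \tag{5}$$

*Levels $\theta<s$.* We show that the rank of $X_\theta$ does not drop. Let $B$ be a largest feasible subset of $X_\theta$ before the two operations. We may assume $q\in B$.

By Lemma 2, $R[\le\gamma]$ fills $[t+1,\gamma]$, so it spans $q$. The set $B-q$ does not span $q$. Hence some $z\in R[\le\gamma]$ is not spanned by $B-q$, and $B-q+z$ is a feasible set of size $|B|$.

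If $z$ is unmarked, take this set. If $z$ is marked, then $g$ exists, $g\notin B$ and $d_g\ge d_z$. So $B-q+g$ is feasible, and we take it instead. All packets of $P[\le\gamma]\cup\{\rho\}$ weigh at least $s>\theta$. The chosen set is therefore contained in the new $X_\theta$.

*Levels $\theta\ge s$, and the payment.* At these levels, deleting $q$ costs at most $(x_k-s)/\phi$. If $g$ exists, then $s_g\ge s$ by (2), so the bound (4) for $g$ uses only these levels. It remains to check that $y_g-m(d_g)\le e_a$.

We have $m(d_g)\ge\mu_a$ because $d_g\le\tau_a$. We also have $y_g\le y_{h_a}$. For $a=0$, this is the choice of $p$. For $a>0$, the deadline of $g$ lies in $(\tau_{a-1},\gamma]$, so $w_g\le x_a$ by the choice of $h_a$, and $s_g=s_{h_a}$ by (2). This proves (5).

### 5.4 Lower the weights

Let $i<k$. If $h_i$ is unmarked, lowering its weight by $\delta_i$ costs at most $\delta_i/\phi$.

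If $h_i$ is marked, then $i<a$, and there are two ways to maintain the invariant.

- Keep the mark and pay $\delta_i$ of the debt. This costs $\delta_i=\delta_i/\phi+\delta_i/\phi^2$.
- Redeem $h_i$ before lowering it. By (4), this costs at most $\delta_i/\phi+e_i$.

We take the cheaper option. Operation (c) then costs at most
$$\sum_{i<k}\frac{\delta_i}{\phi}+\sum_{i<a}\min\Big(\frac{\delta_i}{\phi^2},\,e_i\Big).$$

### 5.5 Raise $\rho$

In a leap, $\rho\notin P$, so $\rho$ is unmarked. Let $(b,\gamma]$ be its segment, and let $s\le\theta<\mu_k$. After the raise, $U_\theta[>b]\subseteq R[>b]$, because $\rho$ was a heaviest non-plan packet with deadline after $b$.

By Lemma 2, $R$ is feasible and $R[\le b]$ fills $[t+1,b]$. So $R[>b]$ can be sent in slots after $b$. As in (★), the raise adds one to the rank of $X_\theta$ at each of these levels.

Thus (d) has cost $-(\mu_k-s)/\phi$. This formula also holds in an ordinary step, where $\mu_k=s$. Together with (5), it gives a cost of at most $e_a+\delta_k/\phi$.

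### 5.6 Add up the costs

Sections 5.1 and 5.2 together cost at most
$$\frac{y_p}{\phi}+y_p=\phi y_p=\phi s+\frac{x_0-s}{\phi}.$$
The whole step therefore costs at most
$$\phi s+\frac{\Delta}{\phi}+\left[\frac{x_0-s}{\phi}+\sum_{i<a}\min\Big(\frac{\delta_i}{\phi^2},\,e_i\Big)+e_a\right]. \tag{6}$$
Since $\Delta/\phi+\Delta=\phi\Delta$, only the following inequality remains.

**Lemma 4.** *The bracket in (6) is at most $\Delta$.*

*Proof.* Let $c_i=x_i-\mu_i$. Since $y_{h_i}=x_i-(x_i-s)/\phi$, we have
$$F_i:=c_i-e_i=\min\Big(c_i,\ \frac{x_i-s}{\phi}\Big)\ge0 .$$
By (3), $y_p\ge\mu_0$, so $F_0=(x_0-s)/\phi$.

For $i<k$, the number $\delta_i$ equals either $c_i$ or $x_i-x_{i+1}$. In both cases (3) gives $\delta_i\ge c_i-c_{i+1}$. As $\delta_k=c_k$, it follows that
$$\sum_{i=a}^k\delta_i\ \ge\ c_a=F_a+e_a. \tag{7}$$

Next, for every $i<k$,
$$\delta_i-\min\Big(\frac{\delta_i}{\phi^2},\,e_i\Big)=\max\Big(\frac{\delta_i}{\phi},\ \delta_i-e_i\Big)\ \ge\ F_i-F_{i+1}. \tag{8}$$
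There are three cases to check.

- If $\delta_i=c_i$, then $\delta_i-e_i=F_i\ge F_i-F_{i+1}$.
- If $F_{i+1}=c_{i+1}$, then $\delta_i-e_i\ge c_i-c_{i+1}-e_i=F_i-F_{i+1}$.
- Otherwise $\delta_i=x_i-x_{i+1}$ and $F_{i+1}=(x_{i+1}-s)/\phi$. Then $\delta_i/\phi=(x_i-s)/\phi-F_{i+1}\ge F_i-F_{i+1}$.

Summing (8) over $i<a$ and adding (7) gives
$$\Delta-\sum_{i<a}\min\Big(\frac{\delta_i}{\phi^2},\,e_i\Big)\ \ge\ F_0+e_a,$$
as required. ∎

The step thus costs at most $\phi(s+\Delta)$. This proves Proposition 3, and with it the Theorem.
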